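\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\bBun}{\mathbf{Bun}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Banach--Lie groups with prescribed classifying space]{On the existence of Banach--Lie groups with prescribed classifying space}
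\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable nilpotent CW complex, and so every countable simply connected one, is the classifying space of a Banach--Lie group. The group can be taken to be the unitary group of a separable $C^*$-algebra in its norm topology. Maps between simply connected complexes are realised by extensions of such groups. It follows that abelian gerbes of every degree, and non-abelian gerbes for connected crossed modules with countable homotopy groups, are classified by ordinary smooth principal bundles. It also follows that the multiplication of any connected countable loop space is a product of Banach--Lie bibundles.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An abelian gerbe can be traded for an ordinary principal bundle. The reason is that the projective unitary group of Hilbert space, which is a Banach--Lie group in the norm topology, has classifying space $K(\ZZ,3)$ \cite{DD,Kui}. Gerbes of higher degree and non-abelian gerbes also have classifying spaces, but no Lie group is supplied with them. One would like to know whether there always is one.

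The same question arises when one tries to multiply principal $G$ bundles, as the definition of a non-abelian bundle gerbe requires \cite{ACJ}. Murray, Roberts and Stevenson \cite{MRS} studied the objects which can be multiplied, namely bibundles for a crossed module $G\to H$. They found that bibundles tend to reduce to abelian groups unless $\Out(G)$ is large, and that bibundles are classified by a topological group $B(H,G)=EG\times_GH$. Their main source of non-abelian examples is the loop group $G=\Omega K$ of a compact Lie group, for which every $G$ bundle is a bibundle and $B(H,G)\simeq K$. Further restrictions on finite-dimensional constructions are given in \cite{MS,Rob}. To decide how many bibundles and gerbes there are in differential geometry we therefore need to know which homotopy types come from infinite-dimensional Lie groups.

We show that for connected groups with countable homotopy groups there is no restriction at all. For a $C^*$-algebra $A$, possibly without unit, let $\GL(A)$ and $U(A)$ be the groups of invertible and of unitary elements of the form $1+a$ in the algebra obtained by adjoining a unit. With the norm topology these are Banach--Lie groups. Our main result, Theorem~\ref{thm:main}, is that \emph{for every countable connected nilpotent CW complex $X$ there is a separable $C^*$-algebra $A$ with}
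\[
BU(A)\simeq X.
\]
In particular every $K(\ZZ,n)$ is a Banach--Lie group, and so are the string group and the higher connected covers of a compact Lie group. In the language of operator algebras, the higher non-stable $K$-groups $\pi_kU(A)$, $k\geq1$, of \cite{Tho} can be arbitrary countable abelian groups, and their Samelson products and Postnikov invariants can be those of any connected loop space. Theorem~\ref{thm:maps} gives the corresponding result for maps, and hence for crossed modules.

With topological groups in place of Lie groups the result is due to Milnor \cite{Mil}. Smooth models have mostly been sought one case at a time. For the string group Stolz \cite{Sto} gave a topological group, which Nikolaus, Sachse and Wockel \cite{NSW} made into a Fr\'echet--Lie group. The models in \cite{BCSS,Hen,SP,RW} are $2$-groups or simplicial manifolds. Dadarlat and Pennig \cite{DP} realise certain infinite loop spaces related to $K$-theory by automorphism groups of $C^*$-algebras, but with the point-norm topology, which is not a Lie group topology. As far as we know, a Banach--Lie group was not previously available even for $K(\ZZ,3)$ or for the string group.

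The difficulty can be seen when $X$ is a closed manifold. The contractible group of based paths in $\Diff(X)$ acts transitively on $X$, so the stabiliser of a point has classifying space $X$. However a Banach--Lie group acting effectively and transitively on a closed manifold is finite-dimensional \cite{Omo}. We shall instead replace $X$ by a space of nowhere vanishing vector-valued functions, on which matrix-valued functions act without moving the points of the domain. We build this space along the Postnikov tower of $X$. Two things have to be proved: that every cohomology class of such a space can be killed by adding further functions with linear boundary conditions, and that infinitely many steps can be carried out within a single uniform norm.

Section 2 introduces these spaces and the groups attached to them. The first of the two problems is solved in Section 3, and the second in Section 4, which ends with the main theorems. Section 5 applies them to bibundles, and the conclusion deals with gerbes. Metrisable Banach manifolds have the homotopy type of CW complexes \cite{Pal}, so weak equivalences between them are homotopy equivalences. We use this without further mention.

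\section{Systems}

\subsection{Homogeneous systems}

For a Hermitian form $q$ we abbreviate $q(\xi,\xi)$ to $q(\xi)$.

\begin{definition}
A \emph{system} is a complex Banach space $E$ with a non-zero linear functional $\tau$ and a set $\cQ=\cQ(E)$ of positive semidefinite Hermitian forms, containing $|\tau|^2$, such that $\|\xi\|^2=\sup_{q\in\cQ}q(\xi)$. Its space of \emph{nowhere vanishing vectors} is
\[
N(E)=\{\xi\in E \mid \tau(\xi)=1,\ \textstyle\inf_{q\in\cQ}q(\xi)>0\}.
\]
\end{definition}

The set $N(E)$ is open in the hyperplane $\tau=1$. We always enlarge $\cQ$ to its closed convex hull for pointwise convergence, which is compact. None of our definitions is affected by this. Let $E_q$ be the Hilbert space obtained from $E$ and $q$ by separation and completion.

An \emph{operator} on $E$ is a linear map $b\colon E\to E$ with $\tau\circ b=0$ for which there are a linear map $b^*\colon E\to E$ and a constant $C\geq0$ with
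\[
q(b\xi,\eta)=q(\xi,b^*\eta),\qquad q(b\xi)\leq C^2q(\xi)
\]
for all $q\in\cQ$ and $\xi,\eta\in E$. The least such $C$ is the norm of $b$. The operators form a closed $*$-subalgebra of the product of the algebras $B(E_q)$, and hence a $C^*$-algebra $\cB(E)$. The group $\GL(\cB(E))$ acts on $N(E)$. A \emph{contraction} is an operator of norm at most $1$.

\begin{definition}\label{def:hom}
A pair $(\xi,\xi')$ in $E$ is \emph{dominated} if $\xi\in N(E)$, $\tau(\xi')=0$ and $q(\xi')\leq q(\xi)$ for all $q\in\cQ$. The system is \emph{homogeneous} if for every dominated pair and every $\eps>0$ there is a contraction $b\in\cB(E)$ with $\|b\xi-\xi'\|<\eps$.
\end{definition}

\begin{example}\label{ex:functions}
For a compact polyhedron $R$ let $F(R,n)=\CC\oplus C(R,\CC^n)$. We take $\tau$ to be the first coordinate, and the forms to be $|\tau|^2$ and $(\tau,f)\mapsto|f(y)|^2$ for $y\in R$. Then $N(F(R,n))=\Map(R,\CC^n\setminus0)$, and matrix-valued functions act as operators by $(\tau,f)\mapsto(0,bf)$.
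\end{example}

\begin{example}\label{ex:start}
Let $E=\CC\oplus\ell^2$, with the squared norms of the two components as forms. Operators of rank one show that $E$ is homogeneous, and $N(E)=\ell^2\setminus0$ is contractible.
\end{example}

A \emph{projection} $E'\to E$ of systems is a linear surjection which preserves $\tau$ and pulls $\cQ(E)$ back into $\cQ(E')$. Its kernel is the common null space of some of the forms of $E'$. Every operator on $E'$ therefore descends to $E$, and we obtain a $*$-homomorphism $\cB(E')\to\cB(E)$.

\subsection{The group of a system}

Fix $\xi\in N(E)$ and write $\cB=\cB(E)$. Then $L=\{b\in\cB\mid b\xi=0\}$ is a closed left ideal and $L\cap L^*$ is a $C^*$-subalgebra. Define the $C^*$-algebra
\[
A(E)=\{a\in C([0,1],\cB)\mid a(0)=0,\ a(1)\in L\cap L^*\}.
\]
The first part of the next proof is the familiar argument that unimodular rows over a Banach algebra form homogeneous spaces, as in \cite{CL}.

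\begin{proposition}\label{prop:group}
If $E$ is homogeneous and $N(E)$ is connected then $BU(A(E))\simeq N(E)$. The equivalence is natural up to homotopy for projections which preserve the base points.
\end{proposition}

\begin{proof}
Let $C^{-2}=\inf_qq(\xi)$. For $\xi'\in\ker\tau$, homogeneity gives $b$ with $\|b\|\leq C\|\xi'\|$ and $\|b\xi-\xi'\|\leq\|\xi'\|/2$. Iterating and summing, we see that $b\mapsto b\xi$ maps $\cB$ onto $\ker\tau$. A bounded surjection of Banach spaces has a continuous section taking $0$ to $0$ \cite{BG}. Hence the orbit of $\xi$ under the identity component of $\GL(\cB)$ is open, and the orbit map has local sections. The same holds at each point, so there is only one orbit.

Let $\Gamma$ be the contractible group of paths in $\GL(\cB)$ starting at $1$. It acts on $N(E)$ through the end point. Thus $\Gamma\to N(E)$ is a principal bundle for the stabiliser $\Gamma_\xi$, and $N(E)\simeq B\Gamma_\xi$. The group $\Gamma_\xi$ consists of the paths ending in $S=\GL(\cB)\cap(1+L)$, and $\GL(A(E))$ consists of those ending in $\GL(L\cap L^*)$. Polar decomposition retracts $\GL(A(E))$ onto $U(A(E))$. So it is enough to show that $\GL(L\cap L^*)\to S$ is a weak equivalence.

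The ideal $L$ has a right approximate unit of positive contractions $e\in L\cap L^*$. Given a compact set of elements $1+l\in S$, choose $e$ so that all the elements $1+l(1-s+se)$, $0\leq s\leq1$, are invertible. Since $1+xy$ is invertible exactly when $1+yx$ is, the elements $1+(1-s+se)l$ lie in $S$. This homotopy ends in $\GL(L\cap L^*)$, and it stays in that subgroup if it starts there. The weak equivalence follows. All the maps used are natural for projections.
\end{proof}

\subsection{Approximation}

We need a variant of a theorem of Palais \cite{Pal} on dense subspaces. We write $\tel$ for the mapping telescope of a sequence.

\begin{lemma}\label{lem:dense}
Let $L_1\to L_2\to\cdots$ be continuous affine maps of normed affine spaces, with compatible continuous affine maps to a normed affine space $L$ whose images have dense union. Let $O_i\subset L_i$ and $O\subset L$ be open sets with $O_i$ mapping into $O_{i+1}$ and into $O$. Suppose that each compact subset of $L_i$ which maps into $O$ is carried into some $O_j$. Then $\tel O_i\to O$ is a weak equivalence.
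\end{lemma}

\begin{proof}
Take a map $f$ from a disc to $O$, with a lift of its boundary to $O_i$. By density and a partition of unity, the lift extends to a map from the disc to some $L_j$ whose image in $L$ is as close to $f$ as we wish. That image is then linearly homotopic to $f$ in $O$ relative to the boundary, and the extension is carried into some $O_k$.
\end{proof}

\begin{lemma}\label{lem:sep}\hfil
\begin{enumerate}
\item Let $E$ be homogeneous, with $N(E)$ connected and with countable homotopy groups. Then $E$ has a separable closed subspace $E^\circ$, homogeneous for the restricted forms, such that $N(E^\circ)\to N(E)$ is a weak equivalence.
\item Let $U(A)$ be connected with countable homotopy groups. Then any countable subset of $A$ lies in a separable $C^*$-subalgebra $A^\circ$ such that $U(A^\circ)\to U(A)$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
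Compact sets span separable subspaces. An open subset of a separable Banach space has countably many components, each with countable homotopy groups. We can therefore choose separable closed subspaces $E^1\subset E^2\subset\cdots$ such that every homotopy class of $N(E)$ is represented in $N(E^1)$, while $N(E^{k+1})$ joins all components of $N(E^k)$ and kills all its homotopy classes which die in $N(E)$.

At step $k$ choose also a countable dense set of dominated pairs in $E^k$, and contractions as in Definition~\ref{def:hom} for each of these pairs and each rational $\eps>0$. Make all later subspaces invariant under these contractions and their adjoints. Let $E^\circ$ be the closure of the union. If $(\xi,\xi')$ is dominated in $E^\circ$ and $0<s<1$, then $(\xi,s\xi')$ is a limit of dominated pairs from the $E^k$. So $E^\circ$ is homogeneous, and Lemma~\ref{lem:dense} gives the weak equivalence.

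For (2), apply the first paragraph to the open set $\GL(A)$, using subalgebras in place of subspaces.
\end{proof}

\section{Principal fibrations}

Our aim in this section is to realise the homotopy fibre of an arbitrary map $N(E)\to K(\Pi,m)$ by a projection of systems. Throughout, $\Pi$ is a countable abelian group and $m\geq2$.

\subsection{Sphere systems}\label{sec:sphere}

Write points of the join $R*S^{2l-1}$ as $(y,\theta,z)$, with $y\in R$, $0\leq\theta\leq\pi/2$ and $z$ a unit vector in $\CC^l$. A map $\rho\colon R'\to R*S^{2l-1}$ induces a linear map
\begin{gather*}
\rho^\sharp\colon F(R,n)\to F(R',n+l),\qquad(\tau,f)\mapsto(\tau,\tilde f\circ\rho),\\
\tilde f(y,\theta,z)=(\cos\theta\,f(y),\ \tau\sin\theta\,z).
\end{gather*}
Since $|\tilde f|^2=\cos^2\theta\,|f(y)|^2+\sin^2\theta\,|\tau|^2$, this map pulls forms back to forms. It therefore preserves nowhere vanishing vectors.

Let $D(R,n)$ be the $(2n-1)$-fold suspension of the reduced Spanier--Whitehead dual of $R$. Thus
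\[
\Omega^\infty D(R,n)\simeq\tel_l\Map(R*S^{2l-1},S^{2(n+l)-1}),\qquad H_pD(R,n)=\tilde H^{2n-1-p}(R).
\]
Replacing $(R,n)$ by $(R*S^{2l-1},n+l)$, which we call \emph{suspending}, does not change this spectrum. The following are standard consequences of Spanier--Whitehead duality and the Freudenthal theorem.
\begin{enumerate}
\item[(S1)] The map $N(F(R,n))\to\Omega^\infty D(R,n)$ is $(4n-3-\dim R)$-connected.
\item[(S2)] A finite spectrum with cells in dimensions at least $m$ is equivalent to some $D(R,n)$ with $\dim R\leq2n-m-1$.
\item[(S3)] After suspending $(R',n')$ sufficiently, a given map $D(R,n)\to D(R',n')$ is induced up to homotopy by a map $\rho$ as above. Likewise a given homotopy between two induced maps is induced, up to homotopy relative to its ends, by a homotopy of such $\rho$.
\end{enumerate}

A \emph{sphere system of degree $m$} is obtained from a sequence
\[
F_1\xrightarrow{\rho_1^\sharp}F_2\xrightarrow{\rho_2^\sharp}\cdots,\qquad F_j=F(R_j,n_j),
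\]
in which the $n_j$ are strictly increasing and
\begin{equation}\label{eq:dim}
\dim R_j\leq2n_j-m-1.
\end{equation}
Its set of forms is $\cQ(F)=\varprojlim\cQ(F_j)$. Its Banach space $F$ is the separated completion of $\varinjlim F_j$ for the resulting seminorm. This is a version of the compact vector fields used in infinite-dimensional cohomotopy \cite{GG}.

The images of the compact sets $\cQ(F_l)$ in $\cQ(F_j)$ decrease to the image of $\cQ(F)$. Hence an open condition on Gram matrices which holds for all $q\in\cQ(F)$, and for a compact family of tuples in $F_j$, already holds for all $q\in\cQ(F_l)$ when $l$ is large. We refer to this as \emph{passing to a finite stage}. Together with Lemma~\ref{lem:dense} and (S1) it gives
\begin{equation}\label{eq:NF}
N(F)\simeq\tel N(F_j)\simeq\Omega^\infty\tel D(R_j,n_j).
\end{equation}
A constant unit vector on $R_1$ defines a base point $e\in N(F)$ with $q(e)=1$ for every $q$.

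Operators on a sphere system can be found one form at a time. By a \emph{constraint} on $b$ we mean an inequality $\|bx-y\|<\eps$ or $\|b^*x-y\|<\eps$, where $x,y\in F$ and $\tau(y)=0$.

\begin{lemma}\label{lem:local}
Let $F$ be a sphere system. Suppose that, for every $q\in\cQ(F)$, a given finite set of constraints is satisfied in the Hilbert space $F_q$ by some contraction of $F_q$. Then it is satisfied in $F$ by a contraction in $\cB(F)$.
\end{lemma}

\begin{proof}
A solution in a Hilbert space can be compressed to the span of the vectors involved, so solvability depends only on their Gram matrix. It is an open condition on this matrix, because the vectors may be taken to be the columns of its positive square root.

Approximate the vectors by vectors in some $F_j$, keeping the values of $\tau$, and decrease each $\eps$ slightly to absorb the error. Passing to a finite stage, we may assume that the constraints are solved by a contraction of $\CC^{n_j}$ at each point of $R_j$. A solution at one point works at nearby points, and the constraints are convex. A partition of unity therefore gives a solution $b_j\in C(R_j,M_{n_j}(\CC))$ of norm at most $1$.

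It remains to extend $b_j$ to $F$. Let $\chi\colon[0,\pi/2]\to[0,1]$ be continuous, vanish at $\pi/2$, and equal $1$ wherever $\cos\theta\geq\eps_j$. Then $\chi(\theta)b_j(y)\oplus0$ is a continuous matrix-valued function on the join. Its pullback $b_{j+1}$ to $R_{j+1}$ is a contraction satisfying
\[
\|b_{j+1}\rho_j^\sharp x-\rho_j^\sharp b_jx\|\leq\eps_j\|x\|,
\]
and the same estimate holds for the adjoints. Continue in this way, with $\sum_{l\geq j}\eps_l$ small. The $b_l$ and $b_l^*$ converge in $F$ on every vector from a finite stage. Their limits define a contraction in $\cB(F)$ and its adjoint, and this contraction satisfies the constraints.
\end{proof}

\subsection{Duality}\label{sec:duality}

Let $V=\CC^i$ and let $\cC$ be a non-empty compact convex semialgebraic set of positive semidefinite forms on $V$. We describe the stable homotopy type of
\[
\hat U=\{\xi\in V\mid q(\xi)>0\text{ for all }q\in\cC\}
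\]
using only linear maps whose Gram matrices lie in $\cC$. Resolving the complement of such a set and applying Alexander duality is the method of Agrachev \cite{Agr} and Vassiliev \cite{Vas}. The passage from kernels to cokernels below is modelled on the Fourier--Sato transform.

Let $T$ be the compact set of upper triangular matrices $\lambda$ with non-negative diagonal and $\lambda^*\lambda\in\cC$. Let $Y$ be the set of pairs $(\lambda,w)\in T\times V$ with $\lambda^*w=0$ and $|w|\leq1$, glued to the unit sphere $S$ of $V$ by identifying $(\lambda,w)$ with $w$ when $|w|=1$. The coordinates $(\sqrt{1-|w|^2}\,\lambda,w)$ show that $Y$ is compact and semialgebraic, hence a polyhedron. For $\xi\in V$ define $\hat u(\xi)\colon Y\to V$ to be the inclusion on $S$ and
\[
\hat u(\xi)(\lambda,w)=\sqrt{1-|w|^2}\,\lambda\xi+w
\]
elsewhere. The two summands are orthogonal, so $\hat u(\xi)$ has no zero when $\xi\in\hat U$.

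\begin{lemma}\label{lem:duality}
The map $\Sigma^\infty\hat U_+\to D(Y,i)$ defined by $\hat u$ is an equivalence.
\end{lemma}

\begin{proof}
We first note that $T\to\cC$ is surjective with acyclic fibres. Fix $q$ and suppose that the first $k-1$ columns of $\lambda$ have been chosen, giving a square matrix $\lambda'$. The next column is $(a,r)$, where $\lambda'^*a$ is prescribed, $|a|^2\leq q_{kk}$, and $r\geq0$ is determined by $a$. The possible $a$ form a compact convex set, which is non-empty because $q$ is positive semidefinite. Now apply repeatedly the Vietoris--Begle theorem: a proper surjection with acyclic fibres induces an isomorphism on compactly supported cohomology $H_c^*$.

Let $Z$ be a locally compact semialgebraic set. Let $\Phi_\xi\colon Z\to\CC^n$ be a continuous family of maps, proper locally uniformly in $\xi\in V$, with no zero when $\xi\in\hat U$. Slant product with the pullback of the generator of $H^{2n}(\CC^n,\CC^n\setminus0)$ gives homomorphisms
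\[
H_{p+1}(V,\hat U)\to H_c^{2n-p-1}(Z).
\]
Call $(Z,\Phi)$ \emph{dualising} if they are all isomorphisms. This property is unchanged by a homotopy of such families, by taking the product with the identity map of $V$, and by pullback along a proper map which is an isomorphism on $H_c^*$.

Alexander duality says that $V\setminus\hat U$, with the maps $v\mapsto v+\xi$, is dualising. Put
\[
Z_1=\{(\lambda,v)\in T\times V\mid\lambda v=0\},\qquad Z_2=\{(\lambda,w)\in T\times V\mid\lambda^*w=0\}.
\]
The fibre of $Z_1\to V\setminus\hat U$ over $v$ is the preimage in $T$ of the non-empty convex set $\{q\in\cC\mid q(v)=0\}$, so it is acyclic. Hence $(Z_1,v+\xi)$ is dualising. Next consider
\begin{gather*}
W=\{(\lambda,v,w)\in T\times V\times V\mid\operatorname{Re}\langle\lambda v,w\rangle\leq0\},\\
\Phi_\xi(\lambda,v,w)=(v+\lambda^*w+\xi,\ w-\lambda v).
\end{gather*}
The linear part of $\Phi_\xi$ is the identity plus a skew-adjoint map, so $\Phi_\xi$ is proper. At a zero we have $w=\lambda v$, which forces $\lambda v=w=0$ and then $\lambda\xi=0$. So there is no zero when $\xi\in\hat U$.

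The set $W$ contains $Z_1\times V$ and $V\times Z_2$ as closed subsets. The complement of either is a bundle of closed half-spaces, so both inclusions are isomorphisms on $H_c^*$. On $Z_1\times V$ we can scale $\lambda^*w$ to zero, which deforms $\Phi_\xi$ to $(v+\xi,w)$. Hence $\Phi$ is dualising on $W$, and therefore on $V\times Z_2$. There we apply in turn the homotopies
\[
(v+(1-s)\xi,\ w-\lambda v+s\lambda\xi),\qquad(v,\ w-(1-s)\lambda v+\lambda\xi),\qquad0\leq s\leq1.
\]
A zero of either satisfies $w+\lambda\xi=0$, and so $\lambda\xi=0$ by orthogonality. We conclude that $(Z_2,\lambda\xi+w)$ is dualising.

The substitution $w\mapsto w/\sqrt{1-|w|^2}$ identifies $Y\setminus S$ with $Z_2$, and $\hat u(\xi)$ with a positive multiple of $\lambda\xi+w$. Thus $\hat u$ gives isomorphisms $H_{p+1}(V,\hat U)\cong H^{2i-1-p}(Y,S)$. It has no zero on $(\hat U\times Y)\cup(V\times S)$, so slant products map the homology sequence of $(V,\hat U)$ to the reduced cohomology sequence of $(Y,S)$, commuting up to sign. Since $\hat u(\xi)$ is the inclusion on $S$, the maps $H_p(V)\to\tilde H^{2i-1-p}(S)$ are isomorphisms. By the five lemma so are the maps $H_p(\hat U)\to\tilde H^{2i-1-p}(Y)$. A homology isomorphism of bounded below spectra is an equivalence.
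\end{proof}

\subsection{Cohomology classes}\label{sec:classes}

Let $E$ be a separable infinite-dimensional system. Choose a linearly independent sequence with dense span, whose first term has $\tau=1$. Let $V_i\cong\CC^i$ be the span of its first $i$ terms. Choose compact convex semialgebraic sets $\cC_i$ of positive semidefinite forms on $V_i$ such that
\[
\cQ(E)|_{V_i}\subset\cC_i,\qquad\cC_{i+1}|_{V_i}\subset\cC_i,
\]
and such that each form in $\cC_i$ is within $1/i$ of a form in $\cQ(E)$ on the vectors of $V_i$ with $\|\xi\|\leq1$. To do so, intersect a slightly larger polytope with the positive semidefinite cone and with the preimage of $\cC_{i-1}$.

Subsection~\ref{sec:duality} now provides $\hat U_i$, $Y_i$ and $\hat u_i$. Put $U_i=\hat U_i\cap\{\tau=1\}$. By Lemma~\ref{lem:dense} we have $\tel U_i\simeq N(E)$.

\begin{proposition}\label{prop:class}
For every $c\in H^m(N(E);\Pi)$ there is a sphere system $F$ of degree $m$ with $N(F)\simeq K(\Pi,m)$, together with linear maps $\Lambda_t\colon V_i\to F$ for $t\geq i$, continuous in $t$ and compatible as $i$ varies, such that
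\begin{enumerate}
\item $\Lambda_t$ preserves $\tau$ and pulls $\cQ(F)$ back into $\cC_i$;
\item the resulting map $\tel U_i\to N(F)$ represents $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a linear map $u_i\colon V_i\to F(Y_i,i)$ by
\[
u_i(\xi)=\bigl(\tau(\xi),\ \sqrt{1-|w|^2}\,\lambda\xi+\tau(\xi)w\bigr),
\]
where the second component is $\tau(\xi)w$ on the sphere. It agrees with $\hat u_i$ on $U_i$. Evaluation at $(\lambda,w)$ pulls back to the form $(1-|w|^2)\lambda^*\lambda+|w|^2|\tau|^2$, which lies in $\cC_i$.

There is a map $\sigma_i\colon Y_{i+1}\to Y_i*S^1$ which sends $(\lambda',(w,z))$ to
\[
\bigl((\lambda,w/\cos\theta),\ \theta,\ z/|z|\bigr),\qquad\sin\theta=|z|,
\]
where $\lambda$ is the upper left block of $\lambda'$. On the spheres it is the usual identification $S^{2i+1}=S^{2i-1}*S^1$. As $\lambda'$ is triangular, $\lambda'\xi=(\lambda\xi,0)$ for $\xi\in V_i$. It follows that $u_{i+1}=\sigma_i^\sharp u_i$ on $V_i$, and that the $\hat u_i$ are compatible in the same way. By Lemma~\ref{lem:duality},
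\[
\Sigma^\infty(\tel\hat U_i)_+\simeq\tel D(Y_i,i).
\]
The retractions $\xi\mapsto\xi/\tau(\xi)$ extend $c$ from $\tel U_i$ to $\tel\hat U_i$. So $c$ is induced by a map from $\tel D(Y_i,i)$ to the Eilenberg--Mac~Lane spectrum $\Sigma^mH\Pi$.

This spectrum has a model with countably many cells, all of dimension at least $m$. Exhaust it by finite subspectra $S_i$, chosen so that the first $i$ stages of the telescope map into $S_i$. Our map then consists of maps $D(Y_i,i)\to S_i$ and homotopies for the squares relating consecutive ones.

We realise these data inductively. By (S2), write $S_{i+1}\simeq D(R_{i+1},n_{i+1})$ with \eqref{eq:dim} satisfied. Suspending preserves \eqref{eq:dim}. So by (S3) we may assume that $n_{i+1}>n_i$, that the maps $S_i\to S_{i+1}$ and $D(Y_{i+1},i+1)\to S_{i+1}$ are induced by maps $\rho_i$ and $g_{i+1}$ defined on $R_{i+1}$, and that the homotopy is induced by maps
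\[
h_t\colon R_{i+1}\to Y_i*S^{2(n_{i+1}-i)-1},\qquad i\leq t\leq i+1,
\]
with $h_t^\sharp$ running from $\rho_i^\sharp g_i^\sharp$ to $g_{i+1}^\sharp\sigma_i^\sharp$.

Let $F$ be the sphere system defined by the $\rho_i$. Then $N(F)\simeq K(\Pi,m)$ by \eqref{eq:NF}. For $i\leq t\leq i+1$ let $\Lambda_t$ be $h_t^\sharp u_i$ followed by $F_{i+1}\to F$. The definitions agree at integer times because $u_{i+1}=\sigma_i^\sharp u_i$ on $V_i$. Property (1) holds for $u_i$ and is preserved by the maps $h_t^\sharp$. Property (2) holds by construction.
\end{proof}

The family $\Lambda_t$ is an asymptotic map, in the spirit of Connes and Higson \cite{CH}. By (1) and the choice of the $\cC_i$ we have $\limsup_t\|\Lambda_t\xi\|\leq\|\xi\|$. So $\Lambda$ extends to a bounded linear map
\[
\Lambda\colon E\to C_b([0,\infty),F)/C_0([0,\infty),F).
\]
The same two facts give the following property, first on $\bigcup V_i$ and then on $E$ by continuity.
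\begin{enumerate}
\item[(G)] Let $\eta_1,\dots,\eta_r$ represent $\Lambda\xi_1,\dots,\Lambda\xi_r$. As $t\to\infty$, the Gram matrices $\bigl(q(\eta_k(t),\eta_l(t))\bigr)$ approach, uniformly in $q\in\cQ(F)$, the compact set of Gram matrices $\bigl(q'(\xi_k,\xi_l)\bigr)$ with $q'\in\cQ(E)$.
\end{enumerate}

\subsection{The homotopy fibre}

With $E$, $c$, $F$ and $\Lambda$ as above, let $E(c)$ be the space of pairs $(\xi,\eta)\in E\oplus C_b([0,\infty),F)$ such that
\[
\eta\text{ represents }\Lambda\xi,\qquad\eta(0)=\tau(\xi)e,\qquad\tau(\eta(t))=\tau(\xi)\text{ for all }t.
\]
We give it the functional $\tau(\xi)$, the forms $q(\xi)$ for $q\in\cQ(E)$, and the forms $q(\eta(t))$ for $q\in\cQ(F)$ and $t\geq0$. Any representative of $\Lambda\xi$ can be corrected to satisfy the last two conditions. So $E(c)\to E$ is a projection of systems. Its kernel lies in $C_0([0,\infty),F)$, so $E(c)$ is separable.

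\begin{proposition}\label{prop:fibre}
The map $N(E(c))\to N(E)$ is equivalent to the homotopy fibre of $c\colon N(E)\to K(\Pi,m)$.
\end{proposition}

\begin{proof}
Let $L_i$ be the affine space of pairs $(\xi,\eta)$ in which $\xi\in V_i$, $\eta\colon[0,i]\to F$ is a path from $e$ to $\Lambda_i\xi$, and $\tau(\xi)=\tau(\eta(t))=1$. Continuing $\eta$ by $\Lambda_t\xi$ maps $L_i$ to $L_{i+1}$ and to $E(c)$. The images have dense union in the hyperplane $\tau=1$.

Let $O_i\subset L_i$ be the open set where $\xi\in U_i$ and $\eta$ lies in $N(F)$. By Proposition~\ref{prop:class}(1) it maps into $O_{i+1}$ and into $N(E(c))$. A compact subset of $V_i\cap N(E)$ lies in some $U_j$. Hence Lemma~\ref{lem:dense} gives $\tel O_i\simeq N(E(c))$, compatibly with $\tel U_i\simeq N(E)$.

Now $O_i$ is the homotopy fibre of $\Lambda_i\colon U_i\to N(F)$, and $O_i\to O_{i+1}$ is induced by the homotopy $\Lambda_t$. Homotopy fibres commute with telescopes, so the result follows from Proposition~\ref{prop:class}(2).
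\end{proof}

Operators lift from $E$ to $E(c)$. It will be essential that neither the bound on the norm nor the bound on the error gets worse.

\begin{proposition}\label{prop:lift}
Let $\bigl((\xi,\eta),(\xi',\eta')\bigr)$ be a dominated pair in $E(c)$, and let $b\in\cB(E)$ be a contraction with $\|b\xi-\xi'\|<\eps$. Then $b$ lifts to a contraction $\tilde b\in\cB(E(c))$ with $\|\tilde b(\xi,\eta)-(\xi',\eta')\|<\eps$.
\end{proposition}

\begin{proof}
Fix $\eps'$ with $\|b\xi-\xi'\|<\eps'<\eps$. Let $\zeta_1,\zeta_2,\dots$ be dense in $E$, and let $\alpha_l,\beta_l,\gamma_l$ represent $\Lambda\zeta_l$, $\Lambda b\zeta_l$, $\Lambda b^*\zeta_l$. Consider the following constraints on a contraction $b_t\in\cB(F)$:
\begin{gather}
\|b_t\eta(t)-\eta'(t)\|<\eps',\label{eq:c1}\\
\|b_t\alpha_l(t)-\beta_l(t)\|<1/k,\quad\|b_t^*\alpha_l(t)-\gamma_l(t)\|<1/k\qquad(l\leq k).\label{eq:c2}
\end{gather}
For every $t$ and $q$, domination shows that \eqref{eq:c1} is solved in $F_q$ by a contraction of rank at most one.

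The corresponding constraints on $\xi,\xi',\zeta_l,b\zeta_l,b^*\zeta_l$ are all solved by $b$ in every $E_{q'}$. Solvability is an open condition on the Gram matrix. So by (G), for each $k$ and all sufficiently large $t$, the constraints \eqref{eq:c1} and \eqref{eq:c2} can be solved together in every $F_q$. Lemma~\ref{lem:local} now gives, for each $t$, a contraction in $\cB(F)$ satisfying \eqref{eq:c1}, which for large $t$ also satisfies \eqref{eq:c2} with $k=k(t)\to\infty$. Since $\eta'(0)=0$ we may use the zero operator near $t=0$.

Each of these solutions works on a neighbourhood of $t$, which we take to have length less than $1$. The constraints are convex. A partition of unity thus produces a norm continuous path of contractions $b_t$ with $b_0=0$, satisfying \eqref{eq:c1} for all $t$, and satisfying \eqref{eq:c2} for each fixed $k$ once $t$ is large.

By density, if $\alpha$ represents $\Lambda\zeta$ for any $\zeta\in E$, then $b_t\alpha(t)$ represents $\Lambda b\zeta$ and $b_t^*\alpha(t)$ represents $\Lambda b^*\zeta$. Hence $\tilde b(\zeta,\alpha)=(b\zeta,\ t\mapsto b_t\alpha(t))$ defines a contraction in $\cB(E(c))$, and its error is at most $\eps'$.
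\end{proof}

\section{Towers}

Consider a tower of projections $E_0\leftarrow E_1\leftarrow\cdots$ with $E_{k+1}=E_k(c_k)$, where $c_k$ has degree $m_k$. Its inverse limit is only a Fr\'echet space. Let $E_\infty$ be the Banach space of \emph{bounded} compatible sequences. With the forms of all the $E_k$ it is a system. In a path $\eta$ we may cut off an initial segment and replace it by a straight line from $\tau(\xi)e$, so by (G) vectors lift from $E_k$ to $E_{k+1}$ with arbitrarily small increase in norm. Thus each $E_\infty\to E_k$ is a projection.

A map into $N(E_\infty)$ is a sequence of maps which is uniformly bounded, uniformly bounded away from zero, and equicontinuous. Obstruction theory alone does not provide such sequences, since a fixed proportional loss at each stage would be fatal. We shall use the dimension bound \eqref{eq:dim} to lift with no loss.

\subsection{Controlled families}

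Let $\cV$ be a finite set covered by subsets called \emph{cells}. Two elements are \emph{neighbours} if they lie in a common cell, so that each element is a neighbour of itself. The cells of a subset $\cV_0$ are its intersections with the cells of $\cV$.

\begin{definition}
Let $0<\delta<1$. A family $(x_v)_{v\in\cV}$ in a system, with $\tau(x_v)=1$, is \emph{$\delta$-controlled} if there is $\delta'>\delta$ such that
\begin{equation}\label{eq:control}
q\Bigl(\sum_{v\in\sigma}a_vx_v\Bigr)\geq\delta'\sum_{v\in\sigma}a_v^2\qquad\text{and}\qquad q(x_v)\leq1/\delta'
\end{equation}
for all forms $q$, all cells $\sigma$, all real $a_v\geq0$ and all $v$.
\end{definition}

The inequalities \eqref{eq:control} are convex in $q$, and $|\tau|^2$ satisfies them with $\delta'=1$. Being $\delta$-controlled is an open condition on the family.

\begin{lemma}\label{lem:control}
Suppose that every element of $\cV$ has at most $r$ neighbours and that $c$ has degree $m\geq4r$. Let $(\xi_v)_{v\in\cV}$ be $\delta$-controlled in $E$. Then any $\delta$-controlled lift to $E(c)$ of a subfamily $(\xi_v)_{v\in\cV_0}$ extends to a $\delta$-controlled lift of the whole family.
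\end{lemma}

\begin{proof}
Call the elements outside $\cV_0$ \emph{free}, and choose arbitrary lifts $(\xi_v,\eta_v)$ for them. There are $\delta'>\delta$ and $t_0>0$ such that the family $(\eta_v(t))$ in $F$ satisfies \eqref{eq:control} in the following three cases: on $\cV_0$ for all $t$, by hypothesis; on $\cV$ at $t=0$, where all its members equal $e$; and on $\cV$ for $t\geq t_0$, by (G). We shall alter the free $\eta_v$ on $(0,t_0)$.

Fix $\delta<\delta''<\delta'$. Approximate all the paths on $[0,t_0]$ by paths with $\tau=1$ in some $F_j$. These are functions
\[
f_v\colon Z=R_j\times[0,t_0]\to\CC^n,\qquad n=n_j.
\]
If the approximation is close enough then, after passing to a finite stage, the $f_v$ satisfy \eqref{eq:control} pointwise with constant $\delta''$. This holds on all of $Z$ for $\cV_0$, and on a neighbourhood $O$ of $R_j\times\{0,t_0\}$ for $\cV$.

Take the free elements $v$ in turn. For each we choose a unit vector field $w_v\colon Z\to\CC^n$ which is as nearly orthogonal as we wish to the fields $f_u$, and to the fields $w_u$ already chosen, for all neighbours $u$ of $v$. To see that this is possible, add one arbitrary field to the list, making $k\leq2r$ fields in all. The linearly dependent $k$-tuples in $\CC^n$ have real codimension
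\[
2(n-k+1)>2n-m\geq\dim Z,
\]
by \eqref{eq:dim}. An arbitrarily small perturbation therefore makes the fields independent everywhere, and the Gram--Schmidt process applied to the added field gives $w_v$.

Choose a continuous $\theta\colon Z\to[0,\pi/2]$ which vanishes on $R_j\times\{0,t_0\}$ and equals $\pi/2$ outside $O$. Put $g_v=\cos\theta\,f_v+\sin\theta\,w_v$ for free $v$, and $g_v=f_v$ otherwise. Given weights $a_v\geq0$ on a cell, put $a_v'=a_v\cos\theta$ for free $v$, and $a_v'=a_v$ otherwise. Up to an arbitrarily small multiple of $\sum a_v^2$, the quantity $|\sum a_vg_v|^2$ equals
\[
\Bigl|\sum a_v'f_v\Bigr|^2+\sin^2\theta\sum_{v\text{ free}}a_v^2\ \geq\ \delta''\sum a_v'^2+\sin^2\theta\sum_{v\text{ free}}a_v^2\ \geq\ \delta''\sum a_v^2.
\]
The first inequality holds outside $O$ as well, because there $a'$ is supported on $\cV_0$. In the same way $|g_v|^2\leq1/\delta''$ up to an arbitrarily small error.

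By convexity the images of the $(1,g_v)$ in $F$ satisfy the same estimates. For each free $v$ add the image of $(0,g_v-f_v)$ to $\eta_v$ on $[0,t_0]$. This does not change $\eta_v$ at $0$ or $t_0$. The resulting paths differ from the images of the $(1,g_v)$ only by the error of the first approximation. If all errors are small enough in terms of $\delta$, $\delta''$ and $r$, the new lifts are $\delta$-controlled.
\end{proof}

\subsection{The bounded limit}

\begin{proposition}\label{prop:limit}\hfil
\begin{enumerate}
\item If $E_0$ is homogeneous then so is $E_\infty$.
\item If $m_l\geq4\cdot3^d$ for all $l\geq k$ then $N(E_\infty)\to N(E_k)$ is $d$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
A dominated pair in $E_\infty$ projects to a dominated pair in each $E_k$. Choose a contraction with error less than $\eps/2$ in $E_0$, and lift it repeatedly by Proposition~\ref{prop:lift}. The lifts define a contraction on $E_\infty$ with error at most $\eps/2$. This proves (1).

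For (2), let $f\colon[0,1]^p\to N(E_k)$ with $p\leq d$, and let $g$ be a lift of its boundary to $N(E_\infty)$. Choose $\delta>0$ so that $4\delta\leq q\leq1/(4\delta)$ for all forms $q$ on the images of $f$ and $g$. Divide the cube into equal subcubes on which $f$ and $g$ vary by less than $\sqrt\delta/2$. Let $\cV$ be the set of vertices, with the vertex sets of the subcubes as cells, and let $\cV_0$ be the set of boundary vertices. The values of $f$ on $\cV$ and of $g$ on $\cV_0$ satisfy \eqref{eq:control} with $\delta'=2\delta$.

However fine the subdivision, each vertex has at most $3^d$ neighbours. So Lemma~\ref{lem:control} applies at every stage after the $k$th, always with the same $\delta$. We obtain lifts $x_v\in E_\infty$ of the $f(v)$ which agree with $g$ on $\cV_0$ and satisfy \eqref{eq:control} with $\delta'=\delta$. Multilinear interpolation on the subcubes gives a continuous map $\tilde f\colon[0,1]^p\to E_\infty$. Every form is at least $\delta/2^p$ on its image, so it takes values in $N(E_\infty)$.

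The projection of $\tilde f$ is the interpolation of $f$, and its boundary is the interpolation of $g$. The linear homotopies from $f$ and $g$ to their interpolations are compatible and stay in $N(E_k)$ and $N(E_\infty)$. Hence $(f,g)$ represents the trivial relative homotopy class.
\end{proof}

\subsection{Realising spaces and maps}

Say that a map $X\to X_0$ has a \emph{principal tower} if it factors through a tower $X_0\leftarrow X_1\leftarrow\cdots$ with the following properties. Each $X_{k+1}$ is the homotopy fibre of a map $X_k\to K(\Pi_k,m_k)$, with $\Pi_k$ countable abelian and $m_k\geq2$; the $m_k$ tend to infinity; and $X$ maps by a weak equivalence to the homotopy limit. We use two classical cases. One is the map from a countable connected nilpotent complex to a point \cite[Chapter 3]{MP}. The other is any map between countable simply connected complexes, for which we take the Moore--Postnikov tower \cite[Section 4.3]{Hat}.

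\begin{proposition}\label{prop:realise}
Let $E_0$ be a separable infinite-dimensional homogeneous system with $N(E_0)$ connected, and let $X\to N(E_0)$ have a principal tower. Then there is a projection $E\to E_0$, with $E$ homogeneous, such that $N(E)\to N(E_0)$ is equivalent to the given map.
\end{proposition}

\begin{proof}
Suppose that $N(E_k)\simeq X_k$. Let $c_k$ be the class defining $X_{k+1}$ and put $E_{k+1}=E_k(c_k)$. By Proposition~\ref{prop:fibre}, $N(E_{k+1})\simeq X_{k+1}$ compatibly with the tower. Take $E=E_\infty$. By Proposition~\ref{prop:limit} it is homogeneous, and the connectivity of $N(E)\to X_k$ tends to infinity. So $N(E)$ maps by a weak equivalence to the homotopy limit of the $X_k$.
\end{proof}

We can now prove the main theorems.

\begin{theorem}\label{thm:main}
Let $X$ be a countable connected nilpotent CW complex. Then there is a separable $C^*$-algebra $A$ such that $BU(A)\simeq X$.
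\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:realise} to the system of Example~\ref{ex:start}. This gives a homogeneous $E$ with $N(E)\simeq X$. By Proposition~\ref{prop:group}, $BU(A(E))\simeq X$. Finally pass to a separable subalgebra as in Lemma~\ref{lem:sep}(2). If $\pi_1X\neq1$ we make one change in its proof: the first subalgebra is chosen to meet each of the countably many components of $\GL(A(E))$, and at later steps we join only those components which are joined in $\GL(A(E))$.
\end{proof}

\begin{theorem}\label{thm:maps}
Let $f\colon X\to X'$ be a map of countable simply connected CW complexes. Then there is a surjective $*$-homomorphism $A\to A'$ of separable $C^*$-algebras, with a bounded linear section, such that $BU(A)\to BU(A')$ is equivalent to $f$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:realise} and Lemma~\ref{lem:sep}(1) there is a separable homogeneous system $E_0$ with $N(E_0)\simeq X'$, and we may take it to be infinite-dimensional. Apply Proposition~\ref{prop:realise} to $X\to N(E_0)$. By Proposition~\ref{prop:group} the resulting homomorphism $A(E)\to A(E_0)$ realises $f$. Applying Lemma~\ref{lem:sep}(2) first to its source and then to its target, we obtain a homomorphism $\phi\colon A_1\to A'$ of separable algebras which realises $f$. Put
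\[
A=\{(a,\gamma)\in A_1\oplus C([0,1],A')\mid\gamma(0)=\phi(a)\}.
\]
This algebra deformation retracts onto $A_1$ through $*$-homomorphisms. The map $(a,\gamma)\mapsto\gamma(1)$ extends $\phi$ and has the linear section $a'\mapsto(0,t\mapsto ta')$.
\end{proof}

\begin{example}\label{ex:KZn}
Taking $X=K(\ZZ,n+1)$ gives a Banach--Lie group of type $K(\ZZ,n)$ for each $n\geq1$. Taking $X$ to be a connected cover of $BK$, for a compact connected Lie group $K$, gives Banach--Lie groups equivalent as loop spaces to the string group, the fivebrane group and all higher covers of $K$. Taking $X=S^2\vee S^2$ gives a unitary group whose rational homotopy Lie algebra is free on two generators.
\end{example}

\section{Bibundles}

We recall some notions from \cite{MRS}. For a crossed module $t\colon G\to H$, an $(H,G)$ \emph{bibundle} is a principal $G$ bundle $P\to M$ with a map $\psi\colon P\to H$ satisfying $\psi(pg)=\psi(p)t(g)$. The map $\psi$ determines a commuting left action of $G$, and with it a product $P\otimes P'$ of bibundles. If $G$ is a normal subgroup of $H$ and $H\to H/G$ has local sections, then this projection is a bibundle. Multiplication in $H$ gives isomorphisms
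\begin{equation}\label{eq:product}
f^*H\otimes f'^*H\cong(ff')^*H
\end{equation}
for maps $f,f'\colon M\to H/G$.

From now on $M$ is a finite-dimensional paracompact manifold. By a theorem of M\"uller and Wockel \cite{MW}, smooth and continuous principal bundles over $M$ for a Lie group modelled on a locally convex space have the same isomorphism classes. For a Banach--Lie group $G$ the set $\pi_0\bBun_G(M)$ of classes of smooth bundles is therefore $[M,BG]$.

\subsection{Products of principal bundles}

When $H$ is contractible every $G$ bundle has a bibundle structure \cite{MRS}, so that any two $G$ bundles can be multiplied. We can now say exactly for which connected countable homotopy types this happens.

\begin{theorem}\label{thm:bibundles}
For a countable connected CW complex $Z$ the following are equivalent.
\begin{enumerate}
\item $Z$ is homotopy equivalent to a loop space.
\item There is a crossed module $(H,G)$ of Banach--Lie groups with $H$ contractible and $BG\simeq Z$.
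\end{enumerate}
Given a loop structure on $Z$, the crossed module can be chosen so that every smooth $G$ bundle has a smooth bibundle structure, and the bijection $\pi_0\bBun_G(M)\cong[M,Z]$ takes the product of bibundles to the loop product.
\end{theorem}

\begin{proof}
If (2) holds then the projection $B(H,G)=EG\times_GH\to BG$ has contractible fibre. As $B(H,G)$ is a topological group \cite{MRS}, (1) follows.

Conversely let $Z\simeq\Omega X$. We may take $X$ to be countable and simply connected. Theorem~\ref{thm:main} gives a connected Banach--Lie group $Q$ with $BQ\simeq X$, so $Q\simeq Z$ as a loop space. Now follow the loop group example of \cite{MRS}. Let $H$ be the contractible Banach--Lie group of continuous paths in $Q$ starting at $1$, and let $G$ be the normal subgroup of loops. Then $H\to Q$ is both a universal $G$ bundle and a smooth $(H,G)$ bibundle.

Every smooth $G$ bundle is the pullback of $H$ along a smooth map to $Q$, and so has a bibundle structure. For any bibundle, the map $\psi$ identifies it with such a pullback. The statement about products is then \eqref{eq:product}.
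\end{proof}

\begin{note}
These bibundles are in general far from abelian. The identity component of an abelian Banach--Lie group is covered by its Lie algebra, so all bundles for such a group over $S^n$ are trivial when $n\geq3$. Hence no bibundle representing a non-zero element of $\pi_n(Z)$, $n\geq3$, is induced from an abelian Banach--Lie group, even as a principal bundle.
\end{note}

\subsection{General crossed modules}

To a topological crossed module with $G$ and $H$ well pointed there is attached a homotopy fibre sequence $BG\to BH\to BB(H,G)$; see \cite{BS,MRS}. If $H$ is connected, the last two spaces are simply connected. If moreover $G$ and $H$ have countable homotopy groups, the following corollary reproduces the sequence with Banach--Lie groups.

\begin{corollary}
Let $f\colon X\to X'$ be a map of countable simply connected CW complexes. Then there is a Banach--Lie group $H$, with a closed normal Banach--Lie subgroup $G$, such that $H\to H/G$ is a smooth $(H,G)$ bibundle and $BH\to BB(H,G)$ is equivalent to $f$.
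\end{corollary}

\begin{proof}
Take $A\to A'$ from Theorem~\ref{thm:maps}, with kernel $I$, and put $H=U(A)$ and $G=U(I)$. The linear section can be made to preserve adjoints. Together with the exponential map it then gives smooth local sections of $U(A)\to U(A')$. Since $U(A')$ is connected, $H/G=U(A')$. The homomorphism $B(H,G)\to H/G$ is a bundle with contractible fibre $EG$, and so is an equivalence.
\end{proof}

\section{Conclusion}

We return to gerbes. Let $(H,G)$ be a topological crossed module with $G$ and $H$ well pointed. Equivalence classes of $(H,G)$ gerbes on $M$ are the elements of the \v Cech cohomology set $\check H^1(M,(H,G))$. Baez and Stevenson \cite{BS} identify this set with $[M,BB(H,G)]$. Abelian gerbes of higher degree are classified by the groups $H^n(M;\ZZ)$. Applying Theorem~\ref{thm:main} to these classifying spaces extends the theorem of Dixmier and Douady to both settings.

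\begin{corollary}\hfil
\begin{enumerate}
\item For each $n\geq2$ there is a separable $C^*$-algebra $A_n$ with natural bijections $H^n(M;\ZZ)\cong\pi_0\bBun_{U(A_n)}(M)$.
\item Suppose that $G$ and $H$ have countable homotopy groups and that $\pi_0G\to\pi_0H$ is onto. Then there is a separable $C^*$-algebra $A$ with natural bijections $\check H^1(M,(H,G))\cong\pi_0\bBun_{U(A)}(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $X=K(\ZZ,n)$. In (2) the group $B(H,G)$ is connected and has countable homotopy groups, so $BB(H,G)$ is weakly equivalent to a countable simply connected complex.
\end{proof}

By Theorem~\ref{thm:bibundles} the structure group in (1) can also be chosen so that addition of cohomology classes is the product of bibundles.

Our method does not reach classifying spaces which are not nilpotent. For those one would need to make the construction of Subsection~\ref{sec:classes} equivariant under the fundamental group, and we do not know whether every countable connected CW complex is the classifying space of a Banach--Lie group. The algebras we obtain also depend on many choices, and it remains a problem to find natural ones, even for $K(\ZZ,3)$.

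\begin{thebibliography}{99}

\bibitem{Agr} A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math. \textbf{49} (1990).

\bibitem{ACJ} P.~Aschieri, L.~Cantini and B.~Jur\v co, \emph{Nonabelian bundle gerbes, their differential geometry and gauge theory}, Comm. Math. Phys. \textbf{254} (2005).

\bibitem{BCSS} J.~C. Baez, A.~S. Crans, U.~Schreiber and D.~Stevenson, \emph{From loop groups to 2-groups}, Homology Homotopy Appl. \textbf{9} (2007).

\bibitem{BS} J.~C. Baez and D.~Stevenson, \emph{The classifying space of a topological 2-group}, in Algebraic Topology, Abel Symp. \textbf{4}, Springer, 2009.

\bibitem{BG} R.~G. Bartle and L.~M. Graves, \emph{Mappings between function spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952).

\bibitem{CH} A.~Connes and N.~Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris \textbf{311} (1990).

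\bibitem{CL} G.~Corach and A.~R. Larotonda, \emph{Stable range in Banach algebras}, J. Pure Appl. Algebra \textbf{32} (1984).

\bibitem{DP} M.~Dadarlat and U.~Pennig, \emph{A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. \textbf{718} (2016).

\bibitem{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963).

\bibitem{GG} K.~G\c eba and A.~Granas, \emph{Infinite dimensional cohomology theories}, J. Math. Pures Appl. \textbf{52} (1973).

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hen} A.~Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. \textbf{144} (2008).

\bibitem{Kui} N.~H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965).

\bibitem{MP} J.~P. May and K.~Ponto, \emph{More Concise Algebraic Topology}, University of Chicago Press, 2012.

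\bibitem{Mil} J.~Milnor, \emph{Construction of universal bundles, I}, Ann. of Math. \textbf{63} (1956).

\bibitem{MW} C.~M\"uller and C.~Wockel, \emph{Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group}, Adv. Geom. \textbf{9} (2009).

\bibitem{MRS} M.~Murray, D.~M. Roberts and D.~Stevenson, \emph{On the existence of bibundles}, Proc. London Math. Soc. \textbf{105} (2012).

\bibitem{MS} M.~Murray and D.~Stevenson, \emph{A note on bundle gerbes and infinite-dimensionality}, J. Aust. Math. Soc. \textbf{90} (2011).

\bibitem{NSW} T.~Nikolaus, C.~Sachse and C.~Wockel, \emph{A smooth model for the string group}, Int. Math. Res. Not. (2013).

\bibitem{Omo} H.~Omori, \emph{On Banach--Lie groups acting on finite dimensional manifolds}, T\^ohoku Math. J. \textbf{30} (1978).

\bibitem{Pal} R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966).

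\bibitem{Rob} D.~M. Roberts, \emph{Many finite-dimensional lifting bundle gerbes are torsion}, arXiv:2104.07936.

\bibitem{RW} C.~L. Rogers and J.~Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.

\bibitem{SP} C.~Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, Geom. Topol. \textbf{15} (2011).

\bibitem{Sto} S.~Stolz, \emph{A conjecture concerning positive Ricci curvature and the Witten genus}, Math. Ann. \textbf{304} (1996).

\bibitem{Tho} K.~Thomsen, \emph{Nonstable $K$-theory for operator algebras}, $K$-Theory \textbf{4} (1991).

\bibitem{Vas} V.~A. Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
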